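\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dH}{\dot{\mathcal{H}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CI}{C_0^\infty(\R^n)}
\newcommand{\loc}{\mathrm{loc}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title[Global Strichartz estimates]
{Global Strichartz estimates for the wave equation with a non-periodic, possibly trapping, time-dependent metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\partial_t^2u-\Div_x(a(t,x)\nabla_xu)=F$ in dimension $n\geq3$, where the metric is Euclidean for large $|x|$ and need not be periodic or slowly varying in $t$. We show that local energy decay holds if and only if the frequency decreases exponentially along trapped rays and no limit of time translates of the equation has a non-zero outgoing solution bounded in the past. These two conditions yield global Strichartz estimates, endpoints included. They are satisfied by some periodic metrics with a closed ray.
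\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq3$ be odd or even. We study the problem
\begin{equation}\label{cauchy}
\left\{\begin{array}{l}
P_au:=u_{tt}-\Div_x(a(t,x)\nabla_xu)=F,\\
(u,u_t)(s,x)=f(x),\quad x\in\R^n,
\end{array}\right.
\end{equation}
for a smooth real symmetric matrix $a(t,x)$ on $\R^{1+n}$ such that
\begin{equation}\label{class}
\begin{array}{l}
(i)\ c_0I\leq a(t,x)\leq C_0I\text{ with }c_0>0,\\
(ii)\ a(t,x)=I\text{ for }|x|\geq\rho,\\
(iii)\text{ every derivative of }a\text{ is bounded on }\R^{1+n}.
\end{array}
\end{equation}
We write $u[t]=(u,u_t)(t)$, $B_r=\{|x|\leq r\}$, $\Lambda=\sqrt{-\Delta_x}$ and $\dH_\gamma=\dot H^\gamma\times\dot H^{\gamma-1}$. The norm of $\HH_\gamma=H^\gamma\times H^{\gamma-1}$ is denoted by $\|\cdot\|_\gamma$. When $F=0$ we set $u[t]=\U(t,s)f$, and $U_0(t)$ is the free group. A triple $(p,q,\gamma)$ is \emph{admissible} if
\begin{equation}\label{adm}
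2\leq p\leq\infty,\quad 2\leq q<\infty,\quad \frac1p+\frac nq=\frac n2-\gamma,\quad
\frac1p\leq\frac{n-1}2\Big(\frac12-\frac1q\Big).
\end{equation}

Kian \cite{K1} proved global Strichartz estimates for $n$ odd, $F=0$, $\gamma=1$ and $p>2$, assuming that $a$ is periodic in $t$, is non-trapping, and has no resonance $z$ with $|z|\geq1$. We drop the periodicity and replace the other two assumptions by weaker ones.

A \emph{ray} is a solution of $\dot x=\partial_\xi\lambda$, $\dot\xi=-\partial_x\lambda$ with $\xi\neq0$, where $\lambda=(a(t,x)\xi\cdot\xi)^{1/2}$. Up to the sign of $\xi$, rays are the null bicharacteristics parametrized by $t$. The first hypothesis is

\medskip\noindent
(A1) There are $C,\kappa>0$ such that $|\xi(t)|\leq Ce^{-\kappa(t-s)}|\xi(s)|$ for every ray which stays in $B_\rho$ during an interval $[s,t]\subset[0,\infty)$.
\medskip

The metric is \emph{non-trapping} if the lengths of these intervals are bounded. Since $|\dot\xi|\leq C|\xi|$, a non-trapping metric satisfies (A1).

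For the second hypothesis, write $P_a=\Box-Q_a$, where $Q_au=\Div_x((a-I)\nabla_xu)$, and let $E$ be the forward fundamental solution of $\Box=\partial_t^2-\Delta_x$. Let $\Omega$ be the set of limits in $C^\infty(\R^{1+n})$ of sequences $a(t+t_k,x)$ with $t_k\to+\infty$. For a metric $b$ satisfying \eqref{class}, let $\N_-(b)$ be the space of functions $u\in C^\infty(\R^{1+n})$ which are bounded, together with each derivative, on $(-\infty,0]\times B_\rho$, and which are \emph{outgoing} in the sense that
\begin{equation}\label{out}
u=E*Q_bu.
\end{equation}
The convolution converges by \eqref{free} below, and \eqref{out} implies $P_bu=0$. Let $\N(b)\subset\N_-(b)$ be defined by requiring the same bounds on $\R\times B_\rho$. We assume

\medskip\noindent
(A2) $\N_-(b)=\{0\}$ for every $b\in\Omega$.
\medskip

We can now state the main theorem.

\begin{Thm}\label{main}
Assume (A1) and (A2). Let $(p,q,\gamma)$ be admissible with $\gamma>\frac12$; if $a$ is non-trapping, assume only $\gamma>0$. Then for $s\geq0$ and $F=F_1+F_2$ the solution of \eqref{cauchy} satisfies
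\begin{equation}\label{str}
\|u\|_{L^pL^q}+\sup_{t\geq s}\|u[t]\|_{\dH_\gamma}\leq C\big(\|f\|_{\dH_\gamma}+\|F_1\|_{L^1\dot H^{\gamma-1}}+\|F_2\|_{L^{\tilde p'}L^{\tilde q'}}\big).
\end{equation}
Here the norms in time are taken over $[s,\infty)$, the triple $(\tilde p,\tilde q,1-\gamma)$ is admissible (we take $F_2=0$ if $\gamma>1$), and $C$ does not depend on $s$.
\end{Thm}

The hypotheses are optimal in the following sense.

\begin{Thm}\label{equiv}
For a metric satisfying \eqref{class}, the following are equivalent.
\begin{enumerate}
\item[(a)] (A1) and (A2) hold.
\item[(b)] For every $\chi\in\CI$ there are $C,\delta>0$ such that for $t\geq s\geq0$
\[
\|\chi\U(t,s)\chi\|_{\mathcal L(\HH_1)}\leq
\begin{cases}Ce^{-\delta(t-s)},&n\text{ odd},\\ C(1+t-s)^{1-n},&n\text{ even}.\end{cases}
\]
\item[(c)] For every $\chi\in\CI$ there is $C$ such that for $s\geq0$ and $f\in\HH_1$
\[
\int_s^\infty\|\chi\U(t,s)\chi f\|_1^2\,dt\leq C\|f\|_1^2.
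\]
\end{enumerate}
Moreover, if \eqref{str} with $F=0$ holds uniformly in $s\geq0$ for one admissible triple with $p<\infty$, then (A2) holds.
\end{Thm}

Thus, under (A1), condition (A2) is necessary and sufficient for the estimates of Theorem \ref{main}. If only outgoing solutions bounded for all time are excluded, the estimates survive on a subspace of finite codimension.

\begin{Thm}\label{dich}
Assume (A1), and assume that $\N(b)=\{0\}$ for every $b\in\Omega$. Let $s=0$ and $F=0$. There are $\delta>0$ and a closed subspace $X\subset\dH_1$ of finite codimension with the following properties. If $f\in X$, then \eqref{str} holds for all admissible $(p,q,1)$. If $f\notin X$, then $\sup_{0\leq\tau\leq t}\|u[\tau]\|_{\dH_1}\geq c_fe^{\delta t}$ for some $c_f>0$.
\end{Thm}

Finally, trapping does occur under our hypotheses.

\begin{Thm}\label{example}
For every $n\geq3$ there is a scalar time-periodic metric satisfying \eqref{class}, (A1) and (A2) which has a ray running along the unit circle for all $t\in\R$.
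\end{Thm}

\begin{rem}
Let $a$ be $T$-periodic and satisfy (A1). Then (A2) says exactly that there is no non-zero outgoing solution with $u(t+T,x)=zu(t,x)$ and $|z|\geq1$, and Theorem \ref{dich} excludes only $|z|=1$ (Proposition \ref{floquet}). The assumptions of \cite{K1} imply (b), by Section 2 of that paper. Hence they imply (A1) and (A2).
\end{rem}

\begin{rem}
Theorem \ref{example} gives local energy decay with no loss of derivatives in the presence of a trapped ray. This is compatible with the obstructions of Ralston \cite{R} and Sbierski \cite{Sb}, which concern rays whose energy stays away from zero. We do not claim that (A1) is necessary for \eqref{str} itself.
\end{rem}

For periodic non-trapping metrics in even dimensions, Kian \cite{K2} obtained Strichartz estimates and the decay rate $t^{-1}(\log t)^{-2}$ from assumptions on the cut-off resolvent, including a bound at the threshold. The rate $t^{1-n}$ in (b) is that of the free equation. Metcalfe and Tataru \cite{MT} proved global Strichartz estimates for small perturbations, and reduced them to local energy estimates for large ones. The closest non-periodic result is due to Metcalfe, Sterbenz and Tataru \cite{MST}. For non-trapping operators with $n=3$, they characterize local energy decay in the stationary case and prove an exponential dichotomy for slowly varying, almost symmetric operators. Theorem \ref{dich} is modelled on that dichotomy; for periodic potentials, decay on a subspace of finite codimension goes back to \cite{BP}. Trapped rays controlled by a damping term are treated in \cite{KM} for stationary metrics and in \cite{AT} for slowly varying ones, and \cite{AT} asks how far slow variation can be relaxed. Theorem \ref{equiv} answers the corresponding question for \eqref{cauchy}: within the class \eqref{class}, any hypothesis that yields (c) implies ours. On the other hand, \cite{MT,MST,KM,AT} allow asymptotically flat coefficients and lower order terms, which we do not consider.

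Our proof of decay does not use a Fourier or Floquet transform in time. We show that the localized solution satisfies an integral equation whose kernel is the sum of a contraction and a smoothing operator. If decay fails, this gives enough compactness to extract an element of $\N_-(b)$ from time translates. Several ideas are borrowed. Testing bounded solutions of limit equations comes from the theory of dichotomies of Sacker and Sell \cite{SS}. The cut-off in time is in the spirit of Vainberg \cite{V}, and the argument by contradiction is in the spirit of Burq \cite{B1}. The relation between frequency along rays and energy appears in \cite{PR,KoT,CR,Sb}. Condition (A1) and the threshold $\gamma=\frac12$ are analogous to the red-shift at a black hole horizon \cite{DR,Va}. The passage to Strichartz estimates, through $u=(1-\chi)u+\chi u$, follows \cite{SmS,B2,K1}. Examples are given in Section \ref{sec:ex}.

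\section{Decay of local energy}\label{sec:decay}

In this section we prove that (a) implies (b), in a range of Sobolev spaces. From now on $\chi\in\CI$ is any function with $0\leq\chi\leq1$ and $\chi=1$ on $B_{\rho+1}$, and $R$ is such that $\supp\chi\subset B_R$. It suffices to prove (b) and (c) for such cut-offs. We use freely the finite speed of propagation and the energy estimate $\|\U(t,s)\|_{\mathcal L(\HH_\sigma)}\leq C_\sigma e^{C_\sigma|t-s|}$, $\sigma\in\R$.

For $0<\delta\leq1$ set
\[
\begin{array}{lll}
w_\delta(r)=e^{\delta|r|},&K(r)=e^{-2|r|}&\text{if $n$ is odd},\\
w_\delta(r)=(1+\delta|r|)^{n-1},&K(r)=(1+|r|)^{-n-1}&\text{if $n$ is even}.
\end{array}
\]
Then $w_\delta(r+r')\leq w_\delta(r)w_\delta(r')$, $w_\delta\leq w_1$ and $w_1K\in L^1(\R)$. In the region $t>|x|$ we have $E=c_n(t^2-|x|^2)^{-(n-1)/2}$, with $c_n=0$ for $n$ odd. For bounded $x$ and large $t$, all derivatives of $E$ are therefore $O(t^{1-n})$, and all derivatives of $\nabla_xE$ are $O(t^{-n-1})$. So for $\psi\in\CI$ there is $r_0$ such that
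\begin{equation}\label{free}
\|\psi U_0(r)\psi f\|_\sigma\leq\frac{C\|f\|_\gamma}{w_1(r)},\qquad
\|\psi U_0(r)(0,\Div V)\|_\sigma\leq CK(r)\|V\|_{H^{\gamma-1}}
\end{equation}
for $r\geq r_0$, all real $\gamma,\sigma$, and all vector fields $V$ supported in $B_\rho$.

We call $\sigma\in\R$ \emph{allowed} if $\sigma>\frac12$ or if $a$ is non-trapping. The next result is proved in Section \ref{sec:hf}.

\begin{prop}\label{hf}
(i) Assume (A1). Let $\sigma$ be allowed, $\psi\in\CI$ and $\epsilon>0$. For every sufficiently large $L$ there is $C_L$ such that
\[
\|\psi\U(t,s)\psi f\|_\sigma\leq\epsilon\|f\|_\sigma+C_L\|f\|_{\sigma-1/2},\qquad s\geq0,\quad L-1\leq t-s\leq L.
\]
(ii) For any metric satisfying \eqref{class} there is $c>0$ with the following property. If a ray stays in $B_\rho$ during $[s,t]$, there are $f_k$ with $\|f_k\|_1\leq1$ and
\[
\liminf_{k\to\infty}\|\chi\U(\tau,s)\chi f_k\|_1^2\geq c\,|\xi(\tau)|/|\xi(s)|,\qquad s\leq\tau\leq t.
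\]
\end{prop}

We shall consider triples $(u,h,s)$ of two kinds. Either $s\geq0$, $u[t]=\U(t,s)f$ and $h[t]=U_0(t-s)f$ with $f\in\HH_{\gamma,\loc}$; or $s=-\infty$, $u\in\N_-(a)$ and $h=0$. In both cases
\begin{equation}\label{duh}
u[t]=h[t]+\int_s^tU_0(t-\tau)(0,Q_au(\tau))\,d\tau .
\end{equation}

\begin{lem}\label{split}
Assume (A1). Let $\gamma$ be allowed and $\sigma>\gamma$. There are $L,C>0$ and $\psi\in\CI$ such that the following holds for every triple $(u,h,s)$ and every integer $m\geq1$. If $t-mL\geq\max(s,0)$ and $I=[t-mL,t]$, then $\chi u[t]=y'+y''$, where $y',y''$ are supported in $B_R$ and
\begin{align*}
\|y'\|_\gamma&\leq2^{-m}\sup_{\tau\in I}\|\chi u[\tau]\|_\gamma+C\sup_{\tau\in I}\|\psi h[\tau]\|_\gamma,\\
\|y''\|_\sigma&\leq C\sup_{\tau\in I}\int_s^\tau K(\tau-\tau')\|\chi u[\tau']\|_\gamma\,d\tau'.
\end{align*}
\end{lem}

\begin{proof}
Set $y(t)=\chi u[t]$. We show that for $t-L\geq\max(s,0)$
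\begin{equation}\label{renew}
y(t)=\int_{t-L}^{t-L+1}\mathcal A(t,\tau)y(\tau)\,d\tau+z_1(t)+z_2(t),
\end{equation}
where all terms are supported in $B_R$, the operator $\mathcal A(t,\tau)$ has norm at most $\frac12$ on both $\HH_\gamma$ and $\HH_\sigma$, and
\begin{equation}\label{zz}
\|z_1(t)\|_\gamma\leq C\sup_{[t-L,t]}\|\psi h[\tau]\|_\gamma,\qquad
\|z_2(t)\|_\sigma\leq C\int_s^tK(t-\tau)\|y(\tau)\|_\gamma\,d\tau.
\end{equation}
The lemma follows by iterating \eqref{renew} $m$ times and collecting in $y''$ the terms that contain $z_2$.

Fix $\theta_0\in C^\infty(\R)$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\theta(\tau)=\theta_0(\tau-t+L)$ and $\Gamma=2\theta'\partial_\tau+\theta''$, so that $P_a(\theta u)=\Gamma u$. For $H$ supported in $\{t-L\leq\tau\leq t-L+1\}$ let
\[
\mathcal VH=\chi\int\U(t,\tau)(0,H(\tau))\,d\tau.
\]
Take $\psi=1$ on a large ball, depending on $L$. By the finite speed of propagation, $y(t)=\mathcal V(\psi\Gamma u)$. With $G=1_{\{s<\tau<t\}}Q_au$, formula \eqref{duh} gives
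\begin{equation}\label{three}
y(t)=\mathcal V(\chi\Gamma u)+\mathcal V((\psi-\chi)\Gamma h)+\mathcal V((\psi-\chi)\Gamma(E*G)).
\end{equation}
The second term is $z_1(t)$.

In the first term, $(0,\chi\Gamma u(\tau))=\Theta(\tau)y(\tau)$, where $\Theta(\tau)(y_1,y_2)=(0,\theta''y_1+2\theta'y_2)$. The norms of $\Theta(\tau)$ on $\HH_\gamma$ and $\HH_\sigma$ are bounded independently of $L$. Let $\chi_1\in\CI$ equal $1$ on $B_R$, let $\Pi=1_{\{\Lambda\leq N\}}$, and define
\[
\mathcal A(t,\tau)=\chi\U(t,\tau)\chi_1(1-\Pi)\Theta(\tau).
\]
By Proposition \ref{hf}(i) we can choose first $L\geq R+\rho+3$ and then $N$ so that both norms of $\mathcal A(t,\tau)$ are at most $\frac12$. Since $\Pi$ maps $\HH_\gamma$ to $\HH_\sigma$, the rest of the first term satisfies the bound required of $z_2$.

In the third term, write $G=G'+G''$, where $G'$ is the restriction of $G$ to $\tau\geq t-L-r_0$. By \eqref{free}, the contribution of $G''$ satisfies the bound required of $z_2$. Set $H=(\psi-\chi)\Gamma(E*G')$ and $v=E*H$. Note that $G'$ is supported in $|x|\leq\rho$ and $H$ in $|x|\geq\rho+1$. We apply twice the propagation of wave front sets for $\Box$. It shows that a singular point of $v$ lies on a straight forward light ray which started over $B_\rho$ and has since met $\supp H$. By convexity, such a point satisfies $|x|\geq\rho+1$. The ray started before the time $t-L+1$, so $|x|>L-2-\rho\geq R+1$ if $\tau>t-1$. Thus $v$ is smooth in
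\[
O=\{|x|<\rho+1\}\cup\{\tau>t-1,\ |x|<R+1\}.
\]
By the closed graph theorem, each seminorm of $v$ in $C^\infty(O)$ is at most $C\|G'\|_{L^1H^{\gamma-2}}$. The constants do not depend on $t$, since the map $G'\mapsto v$ changes with $t$ only by a translation. Finally $P_av=H-Q_av$, so
\[
\mathcal VH=\chi v[t]+\chi\int_{t-L}^t\U(t,\tau)(0,Q_av(\tau))\,d\tau.
\]
The right side involves only the values of $v$ on a compact subset of $O$. Hence $\|\mathcal VH\|_\sigma\leq C\|G'\|_{L^1H^{\gamma-2}}$, and \eqref{zz} follows.
\end{proof}

\begin{lem}\label{compact}
Assume (A1) and let $\gamma$ be allowed. Let $(u_k,h_k,s_k)$ be triples, with $k$ in an infinite set of positive integers, and suppose that $t_k\to\infty$ and $t_k-s_k\to\infty$. Let $\ell_k=0$ for all $k$, or $\ell_k=k$ for all $k$. Suppose that $h_k[t_k]\to0$ in $\HH_{\gamma,\loc}$ and that
\begin{equation}\label{norm}
\|\chi u_k[t_k]\|_\gamma=1,\qquad\|\chi u_k[t]\|_\gamma\leq2w_{1/k}(t-t_k)\quad\text{for }s_k<t\leq t_k+\ell_k.
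\end{equation}
Then a subsequence of $u_k(\cdot+t_k)$ converges in $\mathcal D'(\R^{1+n})$ to a non-zero $u\in\N_-(b)$, for some $b\in\Omega$. If $\ell_k=k$, then $u\in\N(b)$.
\end{lem}

\begin{proof}
Let $J=(-\infty,0]$ if $\ell_k=0$, and $J=\R$ otherwise. By \eqref{free}, each seminorm in $\HH_{\gamma-1,\loc}$ of the integrand in \eqref{duh} is at most $CK(t-\tau)\|\chi u[\tau]\|_\gamma$, for all $\tau\leq t$. As $w_1K\in L^1$, the sequence $u_k[t_k]$ is bounded in $\HH_{\gamma-1,\loc}$. Pass to a subsequence which converges in $\HH_{\gamma-2,\loc}$ and for which $a(\cdot+t_k)\to b$. By the energy estimates, $u_k[t+t_k]\to u[t]$ in $\HH_{\gamma-2,\loc}$, locally uniformly in $t$, where $P_bu=0$. Also $h_k[t+t_k]\to0$ in $\HH_{\gamma,\loc}$, locally uniformly in $t$. Dominated convergence in \eqref{duh} gives $u=E*Q_bu$.

Fix $t\in J$, $\sigma>\gamma$ and $m$. For large $k$, Lemma \ref{split} gives $\chi u_k[t+t_k]=y_k'+y_k''$. Since $w_{1/k}\to1$ locally uniformly and $\int w_{1/k}K\to\int K$, we have
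\[
\limsup_k\|y_k'\|_\gamma\leq2^{1-m},\qquad\limsup_k\|y_k''\|_\sigma< C_\sigma,
\]
with $C_\sigma$ independent of $t$ and $m$. The set $\mathcal K_\sigma=\{y:\supp y\subset B_R,\ \|y\|_\sigma\leq C_\sigma\}$ is compact in $\HH_\gamma$. Since $m$ is arbitrary, the distance in $\HH_\gamma$ from $\chi u_k[t+t_k]$ to $\mathcal K_\sigma$ tends to $0$. Therefore $\chi u_k[t+t_k]\to\chi u[t]$ in $\HH_\gamma$, and $\chi u[t]\in\mathcal K_\sigma$.

In particular $\|\chi u[0]\|_\gamma=1$, and $\chi u[t]$ is bounded on $J$ in every $\HH_\sigma$. By \eqref{out}, $u[0]$ is smooth, and so is $u$. The equation $P_bu=0$ bounds the higher time derivatives on $J\times B_\rho$.
\end{proof}

\begin{Thm}\label{decay}
Assume (A1) and (A2), and let $\gamma$ be allowed. There are $C,\delta>0$ such that
\[
\|\chi\U(t,s)\chi\|_{\mathcal L(\HH_\gamma)}\leq C/w_\delta(t-s),\qquad t\geq s\geq0.
\]
\end{Thm}

\begin{proof}
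Otherwise, for each $k$ there are $t_k\geq s_k\geq0$ and $f_k$ such that $u_k[t]=\U(t,s_k)\chi f_k$ satisfies
\[
w_{1/k}(t_k-s_k)\|\chi u_k[t_k]\|_\gamma>k\|f_k\|_\gamma.
\]
Decreasing $t_k$, we may assume that $w_{1/k}(t-s_k)\|\chi u_k[t]\|_\gamma$ attains its maximum over $[s_k,t_k]$ at $t_k$. The energy estimate forces $t_k-s_k\to\infty$. Normalize so that $\|\chi u_k[t_k]\|_\gamma=1$. Submultiplicativity of $w_{1/k}$ gives \eqref{norm} with $\ell_k=0$. Moreover $\|f_k\|_\gamma\leq w_1(t_k-s_k)/k$, so $h_k[t_k]=U_0(t_k-s_k)\chi f_k\to0$ in $\HH_{\gamma,\loc}$ by \eqref{free}. Lemma \ref{compact} now contradicts (A2).
\end{proof}

For periodic metrics, Lemma \ref{compact} also identifies our hypotheses with conditions on Floquet solutions.

\begin{prop}\label{floquet}
Let $a$ be $T$-periodic and satisfy (A1). Then (A2) fails if and only if there is a smooth $u\neq0$ with $u=E*Q_au$ and $u(t+T,x)=zu(t,x)$ for some $|z|\geq1$. Likewise, $\N(b)\neq\{0\}$ for some $b\in\Omega$ if and only if there is such a solution with $|z|=1$.
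\end{prop}

\begin{proof}
The set $\Omega$ consists of the translates of $a$, so it is enough to consider $b=a$. A solution as in the statement belongs to $\N_-(a)$, and to $\N(a)$ if $|z|=1$.

Conversely, suppose $\N_-(a)\neq\{0\}$ and set $\|u\|=\sup_{t\leq0}\|\chi u[t]\|_1$. This is a norm, by \eqref{out} and uniqueness for the Cauchy problem. Apply Lemma \ref{split} to translates of $u$ by multiples of $T$ and let $m\to\infty$. This gives $\sup_{t\leq0}\|\chi u[t]\|_\sigma\leq C_\sigma\|u\|$ for all $\sigma$. Together with \eqref{out}, it shows that $\N_-(a)$ is a Banach space.

The shift $\mathcal Zu=u(\cdot-T)$ has norm at most $1$ on this space. A boundary point $\zeta$ of its spectrum is an approximate eigenvalue, so $|\zeta|\leq1$ and there are $u_k$ with $\|u_k\|=1$ and $\|(\mathcal Z-\zeta)u_k\|\to0$. Choose $\tau_k\leq0$ with $c_k=\|\chi u_k[\tau_k]\|_1\geq\frac12$, and integers $m_k$ with $t_k=\tau_k+m_kT\to\infty$. Lemma \ref{compact} applies to $c_k^{-1}u_k(\cdot-m_kT)$. It yields $0\neq v\in\N_-(b)$, where $b$ is a translate of $a$, with $\chi(\mathcal Z-\zeta)v=0$ for $t<0$. Hence $\mathcal Zv=\zeta v$. In particular $\zeta\neq0$, and a translate of $v$ is the required solution, with $z=1/\zeta$.

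For $\N(a)$, take the supremum over $t\in\R$ and $\ell_k=k$. Then $\mathcal Z$ is an isometry, so $|\zeta|=1$.
\end{proof}

\section{$L^2$ integrability of the local energy}

\subsection{Necessity of (A1) and (A2)}

We first show that a rather weak estimate already implies (A2).

\begin{prop}\label{nec}
Let $2\leq p<\infty$ and $\sigma\geq0$. Suppose that for every $\chi$ the solutions $u[t]=\U(t,s)\chi f$ satisfy
\begin{equation}\label{weak}
\|u\|_{L^p([s,\infty),L^2(B_\rho))}\leq C_\chi\|f\|_\sigma,\qquad s\geq0.
\end{equation}
Then (A2) holds.
\end{prop}

\begin{proof}
Let $b\in\Omega$. Solutions with fixed smooth data converge locally uniformly when the coefficients converge in $C^\infty$. By Fatou's lemma, \eqref{weak} holds for $P_b$ and all $s\in\R$.

Let $u\in\N_-(b)$ and $m(s)=\sup_{t\leq s}\|(b-I)\nabla u(t)\|_{H^\sigma}$. For $t\geq s$ write $u=v+h$, with
\[
v=E*(1_{\{t>s\}}Q_bu),\qquad h=E*(1_{\{t<s\}}Q_bu).
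\]
Take $r_0$ from \eqref{free}, with $\psi=1$ near $B_\rho$, and set $s'=s+r_0$. Then
\[
\|\psi h[t]\|_{\sigma+1}\leq C(1+t-s)^{-2}m(s'),\qquad t\geq s'.
\]
The data $v[s']$ are supported in $B_{\rho+r_0}$, and $\|v[s']\|_\sigma\leq Cm(s')$. For $t>s$ we have $P_bv=-P_bh=Q_bh$. Duhamel's formula and \eqref{weak} thus give
\begin{equation}\label{past}
\|u\|_{L^p([s',\infty),L^2(B_\rho))}\leq Cm(s'),\qquad s'\in\R.
\end{equation}
As $m$ is non-decreasing, $t\mapsto\|u(t)\|_{L^2(B_\rho)}$ belongs to $L^p(\R)$. This function is Lipschitz on $(-\infty,0]$, so it tends to $0$ as $t\to-\infty$. Interpolating with the bounds on higher derivatives, we get $m(s')\to0$ as $s'\to-\infty$. Now \eqref{past} gives $u=0$ on $\R\times B_\rho$, and \eqref{out} gives $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Theorem \ref{decay} shows that (a) implies (b), and (b) clearly implies (c). Estimate \eqref{weak} follows from (c), and also from \eqref{str} with $p<\infty$. So either of these implies (A2).

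It remains to deduce (A1) from (c). Let a ray stay in $B_\rho$ during $[s,t]\subset[0,\infty)$, and set $j(r)=\int_r^t|\xi(\tau)|\,d\tau$. Apply Proposition \ref{hf}(ii) on $[r,t]$. With (c) and Fatou's lemma it gives
\[
j(r)\leq C_1|\xi(r)|=-C_1j'(r),\qquad s\leq r\leq t,
\]
where $C_1$ does not depend on the ray. Hence $j(r)\leq C_1e^{-(r-s)/C_1}|\xi(s)|$. Since $|\dot\xi|\leq C|\xi|$, we have $|\xi(t)|\leq Cj(t-1)$ if $t-s\geq1$, and $|\xi(t)|\leq C|\xi(s)|$ otherwise. This proves (A1).
\end{proof}

\subsection{Integrability on a subspace of finite codimension}

Here we assume the hypotheses of Theorem \ref{dich}. For $f\in\dH_1$ let $u[t]=\U(t,0)f$, $h[t]=U_0(t)f$, and
\[
e(t)=\|\chi u[t]\|_1,\qquad e^*(t)=\max_{[0,t]}e,\qquad g(t)=\|\langle x\rangle^{-n}(h,\nabla_{t,x}h)(t)\|_{L^2}.
\]
By \cite[Lemma 2.2]{SmS}, $\int_\R\|\psi h[t]\|_1^2dt\leq C_\psi\|f\|_{\dH_1}^2$ for $\psi\in\CI$. Summing over translates of $\psi$ bounds $g$ in $L^2$. Differentiating $g^2$ and integrating by parts gives $|(g^2)'|\leq Cg^2$. Therefore
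\begin{equation}\label{g}
g(t)\leq e^{C|t-t'|}g(t'),\qquad\|g\|_{L^2(\R)}+\|g\|_{L^\infty(\R)}\leq C_2\|f\|_{\dH_1}.
\end{equation}

\begin{lem}\label{max}
There is an integer $k$, independent of $f$, with the following property. Suppose that $t_*\geq0$, that $e(t_*)>kg(t_*)$, and that $e(t)\leq w_{1/k}(t-t_*)e(t_*)$ for $0\leq t\leq t_*$. Then
\begin{enumerate}
\item[(i)] $e(t)>2w_{1/k}(t-t_*)e(t_*)$ for some $t\in(t_*,t_*+k]$;
\item[(ii)] $e(t_*)\leq k\|u\|_{L^2([t_*-k,t_*]\times B_\rho)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Otherwise there is a counterexample $(u_k,t_k)$ for every $k$, which we normalize by $\|\chi u_k[t_k]\|_1=1$. Then $h_k[t_k]\to0$ in $\HH_{1,\loc}$. Along a subsequence with $t_k$ bounded we would have $u_k[0]=h_k[0]\to0$ in $\HH_{1,\loc}$, contrary to the normalization. So $t_k\to\infty$.

If (i) fails for infinitely many $k$, Lemma \ref{compact} with $\ell_k=k$ gives a non-zero element of some $\N(b)$, which is excluded. If (ii) fails for infinitely many $k$, Lemma \ref{compact} with $\ell_k=0$ gives a non-zero element of $\N_-(b)$ vanishing on $(-\infty,0]\times B_\rho$. This is impossible by \eqref{out}.
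\end{proof}

\begin{prop}\label{codim}
The space $X=\{f\in\dH_1:\sup_{t\geq0}e(t)<\infty\}$ is closed and has finite codimension. For $f\in X$ we have $\|e\|_{L^2(\R^+)}\leq C\|f\|_{\dH_1}$. For $f\notin X$ we have $e^*(t+k)\geq2e^*(t)$ for all large $t$.
\end{prop}

\begin{proof}
Write $w=w_{1/k}$. Let $f\in X$ and $t_0\geq0$. The function $e(t)/w(t-t_0)$ attains its maximum over $[0,\infty)$ at some $t_*$. Then $e(t)\leq w(t-t_*)e(t_*)$ for all $t\geq0$, so Lemma \ref{max}(i) forces $e(t_*)\leq kg(t_*)$. By \eqref{g},
\[
e(t_0)\leq\frac{kg(t_*)}{w(t_*-t_0)}\leq C\int_\R\frac{g(t)}{w(t-t_0)}\,dt.
\]
Since $1/w\in L^1$, Young's inequality bounds $e$ in $L^2$ and in $L^\infty$ by $C\|f\|_{\dH_1}$. The second bound shows that $X$ is closed.

Next suppose that $t\geq2k$ and
\begin{equation}\label{big}
e^*(t)>kC_2\|f\|_{\dH_1}.
\end{equation}
Lemma \ref{max} applies at a point $t_*\in[0,t]$ where $e(t_*)=e^*(t)$. By (i), $t_*>t-k$ and $e^*(t+k)\geq2e^*(t)$. This proves the last assertion. With $D_t=[t-2k,t]\times B_\rho$, part (ii) gives
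\begin{equation}\label{rev}
0<e^*(t)\leq k\|u\|_{L^2(D_t)},\qquad\text{hence}\qquad\|u\|_{H^1(D_t)}\leq C_3\|u\|_{L^2(D_t)},
\end{equation}
where $C_3$ is independent of $f$ and $t$.

Let $Y\subset\dH_1$ be a finite-dimensional subspace with $Y\cap X=\{0\}$. On the unit sphere of $Y$, the open sets defined by \eqref{big} increase with $t$ and cover the sphere. So a single $t\geq2k$ works for all $f\in Y\setminus\{0\}$. By \eqref{rev}, the map $f\mapsto u|_{D_t}$ is injective on $Y$. By the min-max principle, $\dim Y$ is then at most the number of Neumann eigenvalues of $-\Delta_{t,x}$ on $D_t$ not exceeding $C_3^2$. This number is finite and does not depend on $t$ or $Y$.
\end{proof}

\section{Strichartz estimates for $(1-\chi)u$}\label{sec:ext}

In Sections \ref{sec:ext}--\ref{sec:proof} we fix admissible exponents as in \eqref{str}, so that $0<\gamma<\frac n2$. We denote the left side of \eqref{str} by $\|u\|_S$. For a fixed $\psi\in\CI$ we consider the problem
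\begin{equation}\label{gen}
P_au=F+\psi H,\qquad u[s]=f,
\end{equation}
with $F=0$ if $\gamma>1$, and we set
\[
\mathcal D=\|f\|_{\dH_\gamma}+\|F\|_{L^{\tilde p'}L^{\tilde q'}}+\|H\|_{L^2H^{\gamma-1}}.
\]
Let $\chi_1\in\CI$ satisfy $0\leq\chi_1\leq1$ and $\chi_1=1$ near $\supp\chi$. Recall that for $|\sigma|<\frac n2$, multiplication by a function in $\CI$ maps $\dot H^\sigma$ to $H^\sigma$ and $H^\sigma$ to $\dot H^\sigma$.

We use the following case of \cite[Theorem 6 and Lemma 1]{MT}, which contains the endpoint estimates of \cite{KT}. Let $\mu>\frac12$, let $(p,q,\gamma)$ and $(\tilde p,\tilde q,\tilde\gamma)$ be admissible, and let $\Box v=G_1+G_2$. Then
\begin{multline}\label{MT}
\|\Lambda^{-\gamma}\nabla_{t,x}v\|_{L^pL^q}+\|\nabla_{t,x}v\|_{L^\infty L^2}+\|\langle x\rangle^{-\mu}\nabla_{t,x}v\|_{L^2L^2}\\
\leq C\big(\|v[s]\|_{\dH_1}+\|\Lambda^{\tilde\gamma}G_1\|_{L^{\tilde p'}L^{\tilde q'}}+\|\langle x\rangle^\mu G_2\|_{L^2L^2}\big).
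\end{multline}

\begin{lem}\label{flat}
If $a=I$, the solution of \eqref{gen} satisfies $\|u\|_S+\|\psi\nabla_xu\|_{L^2H^{\gamma-1}}\leq C\mathcal D$.
\end{lem}

\begin{proof}
Since $|\gamma-1|<\frac{n-1}2$, we can choose $\mu$ with $\frac12<\mu<\frac n2-|\gamma-1|$. For $\sigma=\pm(\gamma-1)$ the operator
\begin{equation}\label{weight}
\langle x\rangle^\mu\Lambda^\sigma\psi:H^\sigma\to L^2
\end{equation}
is bounded. Indeed, the high frequency part of $\Lambda^\sigma$ is a pseudodifferential operator of order $\sigma$ whose kernel decreases rapidly off the diagonal. The low frequency part is convolution with a smooth function which is $O(\langle x\rangle^{-n-\sigma})$ with all its derivatives, and $\langle x\rangle^{\mu-n-\sigma}\in L^2$.

Apply \eqref{MT} to $v=\Lambda^{\gamma-1}u$ with $\tilde\gamma=1-\gamma$. By \eqref{weight} with $\sigma=\gamma-1$, the right side is at most $C\mathcal D$. The first two terms on the left control $\|u\|_S$, because the Riesz transforms are bounded on $L^q$. The third controls $\|\psi\nabla_xu\|_{L^2H^{\gamma-1}}$, by the adjoint of \eqref{weight} with $\sigma=1-\gamma$.
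\end{proof}

\begin{prop}\label{ext}
For any metric satisfying \eqref{class}, the solution of \eqref{gen} satisfies
\[
\|(1-\chi)u\|_S\leq C\big(\mathcal D+\|\chi_1u[\cdot]\|_{L^2\HH_\gamma}\big).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{flat} to $\Box((1-\chi)u)=(1-\chi)(F+\psi H)+[\Delta_x,\chi]u$.
\end{proof}

\section{Strichartz estimates for $\chi u$}

We recall the local estimates for smooth coefficients; see \cite{Ka,MSS}, and \cite{Ta} for a version including $p=2$. If $I$ is an interval of length $1$, $t_0\in I$ and $P_av=G_1+G_2$, then
\begin{multline}\label{local}
\|v\|_{L^p(I,L^q)}+\sup_{t\in I}\|v[t]\|_\gamma\\
\leq C\big(\|v[t_0]\|_\gamma+\|G_1\|_{L^{\tilde p'}(I,L^{\tilde q'})}+\|G_2\|_{L^1(I,H^{\gamma-1})}\big).
\end{multline}
The constant depends on $a$ only through $c_0$ and bounds for finitely many derivatives. By \eqref{class} it is independent of $I$.

For $j\geq0$ let $I_j=[s+j,s+j+1]$ and
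\[
d_j=\|F\|_{L^{\tilde p'}(I_j,L^{\tilde q'})}+\|H\|_{L^2(I_j,H^{\gamma-1})}.
\]
Since $\tilde p'\leq2$, we have $\|(d_j)\|_{\ell^2}\leq\mathcal D$.

\begin{prop}\label{int}
For any metric satisfying \eqref{class}, the solution of \eqref{gen} satisfies
\[
\|\chi u\|_S\leq C\big(\mathcal D+\|\chi_1u[\cdot]\|_{L^2\HH_\gamma}\big).
\]
\end{prop}

\begin{proof}
As $a=I$ on $\supp\nabla\chi$, we have $P_a(\chi u)=\chi(F+\psi H)-[\Delta_x,\chi]u$. Apply \eqref{local} on $I_j$ and average over $t_0\in I_j$. This gives
\[
\|\chi u\|_{L^p(I_j,L^q)}+\sup_{I_j}\|\chi u[t]\|_\gamma\leq C\big(d_j+\|\chi_1u[\cdot]\|_{L^2(I_j,\HH_\gamma)}\big).
\]
Take the $\ell^2$ norm in $j$ and use $\ell^2\subset\ell^p\subset\ell^\infty$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{dich}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
First consider \eqref{gen} with $f$ and $F$ supported in $|x|\leq R$. Write $u=\sum_{i\geq-1}u^{(i)}$. Here $u^{(-1)}$ has data $f$ and no source, while for $i\geq0$ the function $u^{(i)}$ has zero data and source $1_{I_i}(F+\psi H)$. Set $d_{-1}=\|f\|_\gamma\leq C\mathcal D$. By \eqref{local}, $\|u^{(i)}[t]\|_\gamma\leq Cd_i$ for $s\leq t\leq s+i+1$, and $u^{(i)}[s+i+1]$ is supported in a fixed ball. After that time Theorem \ref{decay} applies, with a larger cut-off. Thus
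\[
\sup_{t\in I_j}\|\chi_1u[t]\|_\gamma\leq C\sum_{i=-1}^j(1+j-i)^{-2}d_i.
\]
Young's inequality gives $\|\chi_1u[\cdot]\|_{L^2\HH_\gamma}\leq C\mathcal D$. By Propositions \ref{ext} and \ref{int},
\begin{equation}\label{comp}
\|u\|_S\leq C\mathcal D.
\end{equation}

Now let $f$ and $F=F_2$ be arbitrary, let $H=0$, and let $u_0$ solve $\Box u_0=F$, $u_0[s]=f$. Fix $\phi\in\CI$ with $\int\phi=1$, and write
\[
v^\sharp(x)=(v-\phi*v)(x)=\int_0^1\!\!\int\phi(y)\,y\cdot\nabla v(x-ry)\,dy\,dr.
\]
Set $u_1=u_0-\chi u_0^\sharp$. Lemma \ref{flat} gives $\|u_1\|_S\leq C\|u_0\|_S\leq C\mathcal D$. Since $u_1=\phi*u_0$ near $B_\rho$, we have
\[
P_a(u-u_1)=\chi F^\sharp-[\Delta_x,\chi]u_0^\sharp+Q_a(\phi*u_0),\qquad(u-u_1)[s]=\chi f^\sharp.
\]
All these terms are supported in $|x|\leq R$. The last two source terms have norm in $L^2H^{\gamma-1}$ at most $C\|\psi\nabla_xu_0\|_{L^2H^{\gamma-1}}$, where $\psi=1$ on a large ball. By Lemma \ref{flat} this is at most $C\mathcal D$. Applying \eqref{comp} to $u-u_1$, we obtain \eqref{str} with $F_1=0$.

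All constants are independent of $s\geq0$. The term $F_1$ is therefore handled by Duhamel's formula and Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Take the space $X$ of Proposition \ref{codim}, with $\chi_1$ in place of $\chi$. For $f\in X$ we have $\|\chi_1u[\cdot]\|_{L^2\HH_1}\leq C\|f\|_{\dH_1}$, and Propositions \ref{ext} and \ref{int} give \eqref{str}. For $f\notin X$, the inequalities $e^*(t+k)\geq2e^*(t)$ and $e(t)\leq C\|u[t]\|_{\dH_1}$ give the growth, with $\delta=(\log2)/k$.
\end{proof}

\section{The propagator at high frequency}\label{sec:hf}

We now prove Proposition \ref{hf}. The tools are the decoupling of first order systems, Egorov's theorem and the sharp G\aa rding inequality; see \cite{Tay}. Let $\Psi^m$ denote the operators with symbols in $S^m_{1,0}(\R^n\times\R^n)$. By \eqref{class}, the families of pseudodifferential operators below and their time derivatives are bounded in the indicated classes, uniformly in $s,t$ as long as $|t-s|$ stays bounded.

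Let $A(t)=(1-\Div_xa(t,x)\nabla_x)^{1/2}$. This operator is positive and self-adjoint, and $A(t)^r\in\Psi^r$ has principal symbol $\lambda^r$. Set
\[
\mathcal T(t)f=\big(A^{1/2}f_1+iA^{-1/2}f_2,\ A^{1/2}f_1-iA^{-1/2}f_2\big).
\]
Then $\mathcal T(t):\HH_\sigma\to(H^{\sigma-1/2})^2$ and its inverse are bounded uniformly in $t$. Let $W_\pm(t,s)$ be the unitary propagator of $\partial_tv=\mp iA(t)v$, and let $W=\operatorname{diag}(W_+,W_-)$.

\begin{lem}\label{diag}
For every $r\in\R$, the operator $\mathcal T(t)\U(t,s)\mathcal T(s)^{-1}-W(t,s)$ maps $(H^r)^2$ to $(H^{r+1})^2$, with norm at most $C_{r,L}$ when $|t-s|\leq L$.
\end{lem}

\begin{proof}
Let $P_au=0$ and $v=(v_+,v_-)=\mathcal T(t)u[t]$. Put $B=(\partial_tA^{1/2})A^{-1/2}\in\Psi^0$. Then $(\partial_tA^{-1/2})A^{1/2}=-A^{-1/2}\partial_tA^{1/2}$ equals $-B$ modulo $\Psi^{-1}$. From $u_{tt}=-A^2u+u$ we get
\[
\partial_tv_\pm=\mp iAv_\pm+Bv_\mp+R_\pm v,\qquad R_\pm\in\Psi^{-1}.
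\]
The term of order zero is off-diagonal. To remove it, set $\tilde v_\pm=v_\pm\pm\frac i2A^{-1}Bv_\mp$. Then
\[
\partial_t\tilde v_\pm=\mp iA\tilde v_\pm+\tilde R_\pm v,\qquad\tilde R_\pm\in\Psi^{-1}.
\]
The lemma follows from Duhamel's formula and the energy estimate for $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hf}]
We may take $\psi$ real. Set
\[
g=(g_+,g_-)=\langle D\rangle^{\sigma-1/2}\mathcal T(s)f,\qquad
Z_\pm=\langle D\rangle^{\sigma-1/2}\psi W_\pm(t,s)\psi\langle D\rangle^{1/2-\sigma}.
\]
Commuting $\psi$ with $\mathcal T$ gains one derivative. So Lemma \ref{diag} gives, for $|t-s|\leq L$,
\begin{equation}\label{red}
\big\|\langle D\rangle^{\sigma-1/2}\mathcal T(t)\psi\U(t,s)\psi f-(Z_+g_+,Z_-g_-)\big\|_{L^2}\leq C_L\|g\|_{H^{-1}}.
\end{equation}
By Egorov's theorem, $Z_\pm^*Z_\pm\in\Psi^0$. Its principal symbol is
\begin{equation}\label{symb}
q_\pm(x,\xi)=\psi(x(s))^2\psi(x(t))^2\Big(\frac{|\xi(t)|}{|\xi(s)|}\Big)^{2\sigma-1},
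\end{equation}
computed on the ray with $(x(s),\xi(s))=(x,\pm\xi)$. The sharp G\aa rding inequality gives
\[
\|Z_\pm g_\pm\|_{L^2}^2\leq(\sup q_\pm)\|g_\pm\|_{L^2}^2+C_L\|g_\pm\|_{H^{-1/2}}^2.
\]
Since $\sup q_+=\sup q_-$, it follows that
\begin{equation}\label{ess}
\|\psi\U(t,s)\psi f\|_\sigma\leq C_\sigma(\sup q_+)^{1/2}\|f\|_\sigma+C_L\|f\|_{\sigma-1/2},
\end{equation}
where $C_\sigma$ does not depend on $L$.

Let $\supp\psi\subset B_{R'}$ with $R'\geq\rho$. Outside $B_\rho$ a ray moves along a line at unit speed, with $\xi$ constant, and a ray that leaves $B_\rho$ does not return. So if $x(s),x(t)\in B_{R'}$, the ray lies in $B_\rho$ during a possibly empty subinterval of $[s,t]$ whose complement has length at most $4R'$. For $\sigma>\frac12$ and $t\geq s\geq0$, condition (A1) then gives $\sup q_+\leq Ce^{-\kappa(2\sigma-1)(t-s)}$. If $a$ is non-trapping, then $q_+=0$ for large $t-s$ and every $\sigma$. In both cases (i) follows from \eqref{ess}.

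For (ii), take $\sigma=1$ and $\psi=\chi$. Let $\phi\in\CI$ have $L^2$ norm $1$, and define $f_k$ by $g_-=0$ and
\[
g_+(x)=k^{n/4}e^{ikx\cdot\xi(s)}\phi\big(k^{1/2}(x-x(s))\big).
\]
These functions have norm $1$ in $L^2$, tend to $0$ in $H^{-1}$, and concentrate at $x(s)$ in the direction $\xi(s)$. By \eqref{symb} with $\tau$ in place of $t$, we have $\|Z_+g_+\|_{L^2}^2\to|\xi(\tau)|/|\xi(s)|$. The norms $\|f_k\|_1$ are bounded by a constant depending only on $a$. After division by this constant, (ii) follows from \eqref{red}.
\end{proof}

\section{Examples of metrics satisfying (A1) and (A2)}\label{sec:ex}

\subsection{A sufficient condition}

We combine the energy with a Morawetz multiplier, as is done in \cite[Section 8.2]{K1} to bound the energy. No periodicity is needed.

\begin{prop}\label{mor}
Let $a$ satisfy \eqref{class}. Suppose that for some $M\geq5\rho/\sqrt{c_0}$ and $\beta>0$
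\begin{equation}\label{cond}
2a-(x\cdot\nabla_x)a-M\partial_ta\geq\beta I\qquad\text{for }t\geq0.
\end{equation}
Then (A1) and (A2) hold.
\end{prop}

\begin{proof}
We verify property (c) of Theorem \ref{equiv}. It suffices to consider real solutions of $P_au=0$ with data in $C_0^\infty$. Let $r=|x|$ and $Y=\zeta(r)x/r$, where
\[
\zeta(r)=r\quad(r\leq\rho),\qquad\zeta(r)=\frac{n\rho}{n-1}-\frac{\rho^n}{(n-1)r^{n-1}}\quad(r\geq\rho).
\]
The field $Y$ is $C^{1,1}$. Its Jacobian $Y'$ is symmetric, with positive eigenvalues $\zeta'$ and $\zeta/r$. Moreover $\Div Y=n\min(1,\rho/r)$, so
\[
\Delta\Div Y=-\frac n\rho\,dS_{\{r=\rho\}}-n(n-3)\rho r^{-3}1_{\{r>\rho\}}.
\]
Set
\[
\mathcal E(t)=\frac12\int(u_t^2+a\nabla u\cdot\nabla u)\,dx,\qquad
\mathcal M(t)=\int u_t\Big(Y\cdot\nabla u+\frac12(\Div Y)u\Big)dx.
\]
Hardy's inequality $\|u/r\|_{L^2}\leq\frac2{n-2}\|\nabla u\|_{L^2}$ gives
\[
|\mathcal M|\leq\Big(\frac n{n-1}+\frac n{n-2}\Big)\rho\|u_t\|_{L^2}\|\nabla u\|_{L^2}\leq\frac{9\rho}{2\sqrt{c_0}}\,\mathcal E.
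\]
Thus $M\mathcal E+\mathcal M$ is comparable to $\mathcal E$. We have $\mathcal E'=\frac12\int a_t\nabla u\cdot\nabla u$. Since $a=I$ on the support of $\nabla\Div Y$, integration by parts gives
\[
\mathcal M'=-\int a\nabla u\cdot Y'\nabla u+\frac12\int((Y\cdot\nabla)a)\nabla u\cdot\nabla u+\frac14\langle\Delta\Div Y,u^2\rangle.
\]
Using $Y=x$ on $B_\rho$ and \eqref{cond}, we find
\[
(M\mathcal E+\mathcal M)'\leq-\frac\beta2\int_{B_\rho}|\nabla u|^2-\int_{r>\rho}Y'\nabla u\cdot\nabla u-\frac n{4\rho}\int_{r=\rho}u^2\,dS.
\]
Integrate in time, and use Poincar\'e's inequality with the trace on $r=\rho$. For $t\geq s\geq0$ and $R\geq\rho$ we obtain
\[
\mathcal E(t)+\int_s^t\|u(\tau)\|_{H^1(B_R)}^2\,d\tau\leq C_R\,\mathcal E(s).
\]
Finally,
\[
\int\chi^2u_t^2\,dx=\frac d{dt}\int\chi^2uu_t\,dx+\int a\nabla u\cdot\nabla(\chi^2u)\,dx,
\]
and $|\int\chi^2uu_t\,dx|\leq C\mathcal E$. So $\int_s^\infty\|\chi u_t\|_{L^2}^2dt\leq C\mathcal E(s)$ as well, and (c) follows.
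\end{proof}

\subsection{A periodic metric with a trapped ray}

\begin{proof}[Proof of Theorem \ref{example}]
Take $\rho=2$, $c_0=\frac12$ and $M=15>5\rho/\sqrt{c_0}$. Let $e_1,\dots,e_n$ be the standard basis, and let $\mathcal R_t$ be the rotation through the angle $t$ in the $(x_1,x_2)$ plane. Choose $\eta\in C_0^\infty(\{|y-e_1|<\frac12\})$ with $0\leq\eta\leq1$ and $\eta=1$ near $e_1$. For $0<\epsilon\leq\frac12$ set
\[
\ell(y)=2\log|y|+\frac2M\arctan\frac{y_2}{y_1},\qquad
\alpha(y)=1+\epsilon\eta(y)\sin\frac{\ell(y)}\epsilon,\qquad
a(t,x)=\alpha(\mathcal R_{-t}x).
\]
This scalar metric is $2\pi$-periodic in $t$ and satisfies \eqref{class}.

On functions of $y=\mathcal R_{-t}x$, the operator $x\cdot\nabla_x+M\partial_t$ acts as the vector field
\[
\mathcal X=y\cdot\nabla_y-M(y_1\partial_{y_2}-y_2\partial_{y_1}).
\]
We have $\mathcal X\ell=2-2=0$. Hence
\[
2a-x\cdot\nabla_xa-M\partial_ta=2+\epsilon(2\eta-\mathcal X\eta)\sin(\ell/\epsilon)\geq1
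\]
for small $\epsilon$. By Proposition \ref{mor}, (A1) and (A2) hold.

At the point $x=\mathcal R_te_1$ we have $a=1$ and $\nabla_xa=2\mathcal R_t(e_1+M^{-1}e_2)$. The ray equations at this point read
\[
\dot x=\xi/|\xi|,\qquad\dot\xi=-|\xi|\,\mathcal R_t(e_1+M^{-1}e_2).
\]
They are satisfied by $x(t)=\mathcal R_te_1$, $\xi(t)=e^{-t/M}\mathcal R_te_2$. This ray stays on the unit circle for all $t$.
\end{proof}

Inequality \eqref{cond} is stable under perturbations of $a$ within the class \eqref{class} that are uniformly small in $C^1$. Theorem \ref{main} therefore applies to all such perturbations of this metric, whatever their dependence on $t$.

\end{document}
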